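\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}

\title[A short proof of Ax-Schanuel]{A short proof of Ax-Schanuel for flat principal connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of the Ax-Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo for flat principal connections, in its full generality. We project an algebraic variety along the horizontal leaves to the structure group. The tangency of a left invariant vector field to the image turns out to be a Zariski closed condition on the variety, and the theorem follows from this by a dimension count.

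Our main tool is the constant rank theorem. The proof involves no differential forms, no higher jets and no quotient of the bundle.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. The setting is an algebraic principal bundle $\pi\colon P\to Y$ over a smooth irreducible complex variety. The structure group $G$ is a complex algebraic group, which need not be affine or connected. We state the theorem first and then recall its terminology.

\begin{thmx}[{\cite[Theorem A]{BCFN}}]\label{thmA}
Suppose that $G$ is sparse and that $\nabla$ is a flat principal connection on $P\to Y$ with $\Gal(\nabla)=G$. Consider an algebraic subvariety $V\subset P$, a horizontal leaf $\cL$ and an irreducible analytic subvariety $\cV\subset V\cap\cL$ such that
$$\dim V<\dim\cV+\dim G.$$
Then $\pi(\cV)$ lies in a $\nabla$-special subvariety of $Y$.
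\end{thmx}

The Galois group is the stabilizer in $G$ of the Zariski closure of a leaf. The \emph{$\nabla$-special} subvarieties are the maximal irreducible subvarieties of $Y$ over which this group becomes smaller. The group $G$ is \emph{sparse} when each proper Lie subalgebra of $\Lie(G)$ lies in the Lie algebra of an algebraic subgroup of dimension less than $\dim G$. No assumption is made on the singularities of $\nabla$ at infinity.

The idea of the proof is as follows. We may take $V$ to be the Zariski closure of $\cV$. Locally, the leaves are the fibers of a holomorphic map $f\colon P\to G$, and near a general point of $\cV$ the image of $V$ is a submanifold $M\subset G$. For $\xi\in\Lie(G)$ and $q\in V$, consider the condition
\begin{center}
\emph{the left invariant vector field $\xi$ is tangent to $M$ at $f(q)$.}
\end{center}
It visibly depends only on $f(q)$, which is constant on $\cV$. Although $f$ and $M$ are transcendental, it is also a Zariski closed condition on $q$: it says that the vertical vector at $q$ defined by $\xi$ is a sum of a horizontal vector and a vector tangent to $V$. So if the condition holds at one point of $\cV$, it holds on all of $V$. Thus $M$ is a piece of a Lie subgroup of $G$, and a dimension count finishes the proof.

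Sparseness enters only at the very end. Before that point we have proved the following, where $X^*$ is the smooth locus of $X$ and $\bar\fh$ is the smallest algebraic Lie subalgebra containing $\fh$. This statement is also implicit in the proof given in \cite{BCFN}.

\begin{thmx}\label{thmB}
Let $\nabla$ be a flat principal connection on $P\to Y$, with $G$ arbitrary. Let $\cV$ be an irreducible analytic subvariety contained in a horizontal leaf, and let $V$ and $X$ be the Zariski closures of $\cV$ and $\pi(\cV)$. There is a Lie subalgebra $\fh\subset\Lie(G)$ with
$$\dim\fh\leq\dim V-\dim\cV\qquad\text{and}\qquad\dim\Gal(\nabla|_{X^*})\leq\dim\bar\fh.$$
\end{thmx}

\subsection{Earlier work on the theorem}
Theorem \ref{thmA} descends from the theorems of Ax on the exponential function and on analytic subgroups \cite{Ax71,Ax72}; see \cite{Pillay} for a recent account of Ax's method. It has been applied to mixed period maps \cite{Chiu}, to the geometric period conjecture \cite{BT} and to low rank points on families of curves \cite{Dogra}. Bakker and Tsimerman \cite{BT} also give an o-minimal proof in the case of variations of mixed Hodge structures. Three works are close to ours.

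\subsubsection*{Work of Bl\'azquez-Sanz, Casale, Freitag and Nagloo}
We owe to \cite[Section 3.1]{BCFN} the plan of producing a proper Lie subalgebra, enlarging it to an algebraic one, and bounding the Galois group. The original proof studies the restriction to $V$ of the connection form $\Omega$. Following Ax, it takes Lie derivatives of the linear relations over $\CC(V)$ among the components of $\Omega$, and uses the Maurer-Cartan equation to show that their coefficients are constant. A second use of that equation shows that the image of $\Omega|_V$ is a Lie subalgebra. The proof then constructs a foliation on $P$, shows that it descends to the quotient of $P$ by an algebraic subgroup, and finds an algebraic leaf in the quotient.

Here the argument with $\Omega$ is replaced by the single equivalence \eqref{eq:key}. The argument with the quotient is replaced by the observation that a set of the form $S\cdot H$ has dimension at most $\dim S+\dim H$.

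\subsubsection*{Work of Binyamini, Novikov and Saettone}
An analogue of Theorem \ref{thmA} in positive characteristic is proved in \cite{BNS}. The transverse image $M$ and the bound \eqref{eq:dim} on its dimension appear there, as does the idea of using the Zariski density of $\cV$ to show that $M$ is a subgroup germ. Since tangent spaces do not control subgroup germs in their setting, the authors compare translates of $M$ to all orders. They do so by means of two copies of an enlarged Hasse-Schmidt foliation and a closedness theorem for loci of atypical intersection. They then conclude in a quotient of the bundle, as in \cite{BCFN}. Our point is that over $\CC$ it is enough to test one tangent vector at a time, and for that test Zariski closedness is linear algebra.

\subsubsection*{Work of Gogolok and Kowalski}
Kowalski \cite[Theorem 4.1]{Kow} has announced that $M$ is a neighborhood of the identity in an analytic subgroup of $G$, for any $G$. This is presented as a consequence of a Formal Orbit Theorem in arbitrary characteristic, whose proof is deferred to a forthcoming paper with Gogolok. Lemma \ref{lem:tangent} gives a direct proof of this description of $M$ (see Remark \ref{rem:subgroup}). Our notation for horizontal coordinates follows \cite{Kow}.

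\medskip
No result of these papers is used in our proof.

\subsection{Organization of the paper}
Section \ref{sec:conn} fixes notation for connections, leaves and Galois groups. The proof of Theorem \ref{thmA} occupies Section \ref{sec:proof}. In Section \ref{sec:nonsparse} we record Theorem \ref{thmB} and follow the argument through an example in which $G$ is not sparse.

\section{Principal connections and their leaves}\label{sec:conn}

The material in this section is standard. All varieties are over $\CC$ and all manifolds are complex. An analytic subvariety of $P$ may be an analytic subvariety of any Euclidean open subset of $P$, so that germs are allowed.

We use the \emph{identity principle} in the following form. If $A$ is an irreducible analytic subvariety of $P$, or a connected immersed submanifold, then every nonempty open subset of $A$ has the same Zariski closure as $A$. In particular this closure is irreducible.

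\subsection{Principal connection}
The group $G$ acts on $P$ on the right. We write $e$ for its identity element and $\fg$ for its Lie algebra. For $\xi\in\fg$, $q\in P$ and $g\in G$, we denote by
$$q\xi\in T_qP\qquad\text{and}\qquad g\xi\in T_gG$$
the images of $\xi$ under the differentials at $e$ of $h\mapsto qh$ and $h\mapsto gh$. Thus $q\mapsto q\xi$ is an algebraic vector field on $P$, and $g\mapsto g\xi$ is the left invariant vector field on $G$ defined by $\xi$.

A \emph{flat principal connection} $\nabla$ is given by a $G$-invariant algebraic subbundle $\cH\subset TP$ that is complementary to $\ker d\pi$ and closed under the Lie bracket. Its maximal connected integral manifolds are the \emph{horizontal leaves}. It restricts to a flat principal connection over any smooth locally closed subvariety of $Y$. As in \cite{BCFN}, a rational connection is treated by replacing $Y$ with an open subset on which it is regular.

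\subsection{Horizontal coordinates}\label{sec:coord}
Let $p\in P$. By Frobenius' theorem there is a horizontal holomorphic section $\sigma$ through $p$, defined on a connected neighborhood $U$ of $\pi(p)$. Define a holomorphic map $f\colon\pi^{-1}(U)\to G$ by
\begin{equation}\label{eq:f}
q=\sigma(\pi(q))\,f(q).
\end{equation}
Then $(\pi,f)$ identifies $\pi^{-1}(U)$ with $U\times G$. We have $f(p)=e$ and $f(qg)=f(q)g$, and the fibers $\sigma(U)g$ of $f$ are horizontal. Hence
\begin{equation}\label{eq:df}
\ker df_q=\cH_q\qquad\text{and}\qquad df_q(q\xi)=f(q)\xi.
\end{equation}

These charts show that each leaf $\cL$ is a covering space of $Y$. It has countably many sheets because $\pi_1(Y)$ is countable. So $f$ takes countably many values on $\cL\cap\pi^{-1}(U)$, and is therefore constant on every connected subset of it.

\begin{exam}
For an integrable linear system $dT=AT$ on $Y\times{\rm GL}_n(\CC)$, the section $\sigma$ is a local fundamental matrix $\Phi$, and $f(y,T)=\Phi(y)^{-1}T$.
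\end{exam}

\subsection{The Galois group}

\begin{defn}
Let $Z$ be the Zariski closure of a horizontal leaf. The \emph{Galois group} of $\nabla$ is the algebraic subgroup $\Gal(\nabla)=\{g\in G: Zg=Z\}$.
\end{defn}

Any two leaves are translates of each other, so changing the leaf only conjugates this subgroup. The variety $Z$ is irreducible and maps onto $Y$, and $\Gal(\nabla)$ acts freely on its fibers. Therefore
\begin{equation}\label{eq:gal}
\dim Y+\dim\Gal(\nabla)\leq\dim Z.
\end{equation}

\section{$\nabla$-special subvarieties and Ax-Schanuel}\label{sec:proof}

The next two definitions are those of \cite[Definitions 3.1 and 3.4]{BCFN}.

\begin{defn}
Assume that $\Gal(\nabla)=G$. An irreducible closed subvariety $X\subset Y$, with smooth locus $X^*$, is \emph{$\nabla$-non-generic} if $\Gal(\nabla|_{X^*})\neq G$. It is \emph{$\nabla$-special} if it is maximal among such subvarieties.
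\end{defn}

\begin{defn}
The group $G$ is \emph{sparse} if for every Lie subalgebra $\fh\subsetneq\fg$ there is an algebraic subgroup $H\subset G$ with $\fh\subset\Lie(H)\subsetneq\fg$.
\end{defn}

\begin{thm}[\bf Theorem \ref{thmA}]\label{thm:main}
Assume that $\Gal(\nabla)=G$ is sparse. If an irreducible analytic subvariety $\cV$ lies both in a horizontal leaf and in an algebraic subvariety $V\subset P$ with $\dim V<\dim\cV+\dim G$, then $\pi(\cV)$ lies in a $\nabla$-special subvariety.
\end{thm}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

We replace $V$ by the Zariski closure of $\cV$, which does not increase its dimension. Then $V$ is irreducible, and so is the Zariski closure $X$ of $\pi(V)$. Choose a smooth dense Zariski open subset $V^\circ\subset V$ on which $\pi$ is a submersion to $X^*$ and on which
$$E_q=T_qV+\cH_q$$
has constant dimension. The spaces $E_q$ form an algebraic subbundle $E$ of $TP|_{V^\circ}$. Fix a smooth point $p$ of $\cV$ that lies in $V^\circ$, and take $\sigma$ and $f$ as in Subsection \ref{sec:coord}.

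By \eqref{eq:df}, the restriction of $f$ to $V$ has constant rank $\dim E_q-\dim Y$ near $p$. By the constant rank theorem, $f$ maps some connected Euclidean neighborhood $N$ of $p$ in $V^\circ$ submersively onto a submanifold $M\subset G$. Shrink $\cV$ to a connected manifold with $p\in\cV\subset N$. It is still Zariski dense in $V$, and $f=e$ on it. Since $\cV$ lies in a fiber of $N\to M$, the space $\fh=T_eM$ satisfies
\begin{equation}\label{eq:dim}
\dim\fh\leq\dim V-\dim\cV.
\end{equation}

\begin{lem}\label{lem:tangent}
We have $T_gM=g\fh$ for all $g\in M$, and $\fh$ is a Lie subalgebra of $\fg$.
\end{lem}

\begin{proof}
For $q\in N$ we have $T_{f(q)}M=df_q(T_qV)$. So for $\xi\in\fg$, \eqref{eq:df} gives
\begin{equation}\label{eq:key}
f(q)\xi\in T_{f(q)}M\quad\Longleftrightarrow\quad q\xi\in E_q.
\end{equation}
Let $\xi\in\fh$. The left side holds for all $q\in\cV$, because there $f(q)=e$. The right side is a Zariski closed condition on $q\in V^\circ$, namely the vanishing of an algebraic section of $TP|_{V^\circ}/E$. As $\cV$ is Zariski dense, both sides hold for all $q\in N$. Thus $g\fh\subset T_gM$ for all $g\in M$, and the dimensions agree.

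In particular, the left invariant vector fields defined by $\xi,\eta\in\fh$ are tangent to $M$. Their bracket is then tangent to $M$ too, so $[\xi,\eta]\in T_eM=\fh$.
\end{proof}

\begin{lem}\label{lem:slice}
If $H\subset G$ is an algebraic subgroup with $\fh\subset\Lie(H)$, then $\dim\Gal(\nabla|_{X^*})\leq\dim H$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tangent}, the connected manifold $M$ is everywhere tangent to the cosets $gH$. It contains $e$, so $M\subset H$.

Since $V^\circ\to X^*$ is a submersion, we can cut $V^\circ$ near $p$ by $\dim V-\dim X$ hypersurfaces transverse to the fiber. This gives an irreducible locally closed algebraic subvariety $S\ni p$ such that $S\to X^*$ is a local biholomorphism at $p$. For $s\in S\cap N$, \eqref{eq:f} reads
$$\sigma(\pi(s))=s\,f(s)^{-1}\in S\cdot H.$$
So $S\cdot H$ contains a nonempty open subset of the leaf of $\nabla|_{X^*}$ through $p$. By the identity principle, the Zariski closure of this leaf has dimension at most $\dim S+\dim H=\dim X+\dim H$. Now apply \eqref{eq:gal} to $\nabla|_{X^*}$.
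\end{proof}

The theorem follows at once from the two lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:dim} and the hypothesis, the Lie subalgebra $\fh$ is proper. Since $G$ is sparse, we may take $\dim H<\dim G$ in Lemma \ref{lem:slice}. Hence $X$ is $\nabla$-non-generic. Among the $\nabla$-non-generic subvarieties containing $X$, any one of largest dimension is $\nabla$-special, and it contains $\pi(\cV)$.
\end{proof}

\begin{rem}
Lemma \ref{lem:slice} is a geometric form of a classical principle of differential Galois theory: a linear system with coefficients in $\Lie(H)$ has its Galois group in a conjugate of $H$ (cf.\ \cite[Proposition 1.31]{vdPS}). The slice $S$ plays the role of the gauge in which the coefficients lie in $\Lie(H)$.
\end{rem}

\section{Groups that are not sparse}\label{sec:nonsparse}

\begin{proof}[Proof of Theorem \ref{thmB}]
The construction of $\fh$ in Subsection \ref{sec:mainproof} and Lemmas \ref{lem:tangent} and \ref{lem:slice} use no assumption on $G$, on $\Gal(\nabla)$ or on $\dim V$. The first inequality is \eqref{eq:dim}. The second is Lemma \ref{lem:slice} for an algebraic subgroup $H$ with $\Lie(H)=\bar\fh$.
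\end{proof}

\begin{rem}\label{rem:subgroup}
Lemma \ref{lem:tangent} says that $M$ is a connected integral manifold through $e$ of the distribution $g\mapsto g\fh$. The maximal such manifold is the connected analytic subgroup of $G$ with Lie algebra $\fh$. So $M$ is an open neighborhood of $e$ in that subgroup, which is the description announced in \cite[Theorem 4.1]{Kow}.
\end{rem}

Bakker and Tsimerman \cite[Section 3.1]{BT} showed that Theorem \ref{thmA} can fail when $G$ is not sparse. The following variant of their example exhibits $M$ explicitly.

\begin{exam}
Take $Y=\CC^*\times\CC$ with coordinates $(x,y)$, and $G=(\CC^*)^2$ with coordinates $(u,v)$. On $P=Y\times G$ consider the connection
$$\frac{du}{u}=dy-\frac{dx}{x},\qquad\frac{dv}{v}=\sqrt2\left(dy-\frac{dx}{x}\right).$$
The leaf $\cL$ through $p=(1,0,1,1)$ is parameterized by
$$(y,t)\longmapsto\bigl(e^{y-t},\,y,\,e^{t},\,e^{\sqrt2\,t}\bigr).$$
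Distinct monomials in these four functions are linearly independent over $\CC$. Hence $\cL$ is Zariski dense and $\Gal(\nabla)=G$.

The surface $V=\{u=v=1\}$ contains the curve $\cV\subset\cL$ given by $t=0$, and $\dim V=2<\dim\cV+\dim G$. However, $\pi(\cV)=\{x=e^y\}$ is Zariski dense in $Y$, so it lies in no $\nabla$-special subvariety.

Near $p$ we have $f=(ue^{-t},ve^{-\sqrt2\,t})$ with $t=y-\log x$. So $M$ is a piece of the one parameter subgroup with Lie algebra $\fh=\CC\cdot(1,\sqrt2)$. This subalgebra is proper but $\bar\fh=\fg$, and both inequalities of Theorem \ref{thmB} are equalities.
\end{exam}

\end{document}
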